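\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}

\title[The sharp threshold for positive distributional Jacobians]{The sharp threshold for continuity of $W^{s,\frac ns}$-maps with positive distributional Jacobians}
\author{Claude}
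\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Schikorra proved that $W^{s,\frac ns}$-maps with positive distributional Jacobian are continuous if $s\ge\frac n{n+1}$. The Jacobian exists for all $s>\frac{n-1}n$. We show that continuity fails throughout the remaining range: for every $n\geq 2$ there is a map with Jacobian $1$ which lies in $W^{s,\frac ns}$ for all $s<\frac n{n+1}$ and is unbounded on every open subset of a cube.

At the threshold we extend the continuity theorem to the Besov space $B^{n/(n+1)}_{n+1,c_0}$, assuming only that the Jacobian is a non-negative measure of full support. This decides the question in all critical Besov spaces with $\frac{n-1}n<s<1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $n\ge2$, $\Omega\subset\R^n$ is open and non-empty, and
\[
s_*:=\frac n{n+1}.
\]
By a theorem of Vodop'yanov and Gol'dshtein \cite{VG}, see also \cite{Sv}, a $W^{1,n}$-map with almost everywhere positive Jacobian is continuous. Li and Schikorra found the following fractional version.

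\begin{theorem}[\cite{LS}]\label{th:LS}
Let $\Omega$ be smooth and bounded, $s_*\le s<1$, and $f\in W^{s,\frac ns}(\Omega,\R^n)$. If $\Jac(f)[\varphi]>0$ for all non-negative $\varphi\in W_0^{s,\frac ns}(\Omega)\setminus\{0\}$, then $f$ is continuous.
\end{theorem}

Less regularity is needed to define the distributional Jacobian $\Jac(f)$.

\begin{lemma}[{Brezis--Nguyen \cite[Theorem 3]{BN}}]\label{la:BN}
Let $B\subset\R^n$ be a ball and $\|\cdot\|$ the norm of $W^{\frac{n-1}n,n}(B)$. For $f,g\in C^1(\overline B,\R^n)$ and $\varphi\in C^1_c(B)$,
\[
\Big|\int_B(\det Df-\det Dg)\varphi\Big|\le C\|f-g\|\,(\|f\|+\|g\|)^{n-1}\|\nabla\varphi\|_\infty .
\]
Hence $f\mapsto\det Df$ extends to a continuous map $\Jac:W^{\frac{n-1}n,n}_\loc(\Omega,\R^n)\to\mathcal D'(\Omega)$.
\end{lemma}

So the statement of Theorem~\ref{th:LS}, with smooth test functions, makes sense for all $s>\frac{n-1}n$. The proof in \cite{LS} tests $\Jac(f)$ with functions of $f$, which requires $s\ge s_*$. The strong chain rule of Gladbach and Olbermann \cite{GO} and the change of variables formula of Hencl, Mielec and Mohanta \cite{HMM} stop at the same exponent. Weaker formulas are known for all $s>\frac{n-1}n$, see \cite{GO,HMS} and the recent work of Hencl, Li, Mielec and Zhu \cite{HLMZ}. To our knowledge it was not known whether continuity persists for $\frac{n-1}n<s<s_*$. We answer this question, and do so in the whole scale of critical Besov spaces.

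For $s\in(0,1)$ and $f\in L^{n/s}(\R^n)$ put
\begin{equation}\label{eq:a}
a_s(f,t):=t^{-s}\sup_{|z|\le t}\|f(\cdot+z)-f\|_{L^{n/s}},\qquad [f]_{s,q}:=\|a_s(f,\cdot)\|_{L^q((0,\infty),dt/t)} .
\end{equation}
We write $\B^s_q$ for the Besov space $B^s_{n/s,q}(\R^n)$, with norm $\|f\|_{L^{n/s}}+[f]_{s,q}$. Thus $\B^s_{n/s}=W^{s,\frac ns}$. The space $\B^s_{c_0}$ consists of those $f$ for which $a_s(f,t)\to0$ as $t\to0$. It contains $\B^s_q$ for all $q<\infty$. We write $f\in\B^s_{q,\loc}(\Omega)$ if $\zeta f\in\B^s_q$ for all $\zeta\in C_c^\infty(\Omega)$. For $q=\infty$ there is an easy obstruction to continuity.

\begin{example}\label{ex:easy}
Let $f(x):=x+\frac{x_1}{|x|}e_1$. This map is locally bounded and $|Df|\le C(1+|x|^{-1})$, so $f\in\B^s_{\infty,\loc}(\R^n)$ for all $s\in(0,1)$. We have $\Jac(f)=\partial_1f^1=1+(|x|^2-x_1^2)|x|^{-3}\ge1$, but $f$ has no continuous representative.
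\end{example}

\begin{definition}\label{def:pos}
Let $s\in(\frac{n-1}n,1)$ and $f\in\B^s_{\infty,\loc}(\Omega,\R^n)$.
\begin{itemize}
\item $\Jac(f)\ge0$ means that $\Jac(f)$ is a non-negative distribution, and hence a Radon measure.
\item $\Jac(f)>0$ means that, in addition, the support of this measure is $\Omega$.
\item $\Jac(f)$ is \emph{stably non-negative} if $\Jac(F\circ f)\ge0$ for every smooth $F:\R^n\to\R^n$ with $\det DF\ge0$ and with $DF$, $D^2F$ bounded.
\end{itemize}
\end{definition}

Our condition $\Jac(f)>0$ involves only smooth test functions and is weaker than the one in Theorem~\ref{th:LS}. For instance, it allows a smooth Jacobian which is positive only on a dense union of balls of small capacity. Here is the main result.

\begin{theorem}\label{th:main}
Let $s\in(\frac{n-1}n,1)$ and $q\in[1,\infty]$. The following are equivalent.
\begin{enumerate}
\item Every $f\in\B^s_{q,\loc}(\Omega,\R^n)$ with $\Jac(f)>0$ has a continuous representative.
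\item Either $q=1$, or $s\ge\frac n{n+1}$ and $q<\infty$.
\end{enumerate}
For $p\in[n,\infty)$, statement \textup{(1)} holds with $W^{s,p}_\loc$ in place of $\B^s_{q,\loc}$ if and only if either $sp>n$, or $sp=n$ and $s\ge\frac n{n+1}$.
\end{theorem}

Below the threshold even incompressibility does not give local boundedness.

\begin{theorem}\label{th:counter}
For every cube $Q\subset\R^n$ there is a map $f:\R^n\to\R^n$, equal to the identity outside $Q$, such that
\begin{enumerate}
\item $f-\id\in\B^s_q$ for all $s\in(0,s_*)$ and $q>1$; in particular $f-\id\in W^{s,\frac ns}(\R^n)$ for all $s\in(0,s_*)$;
\item $\Jac(f)=1$ in $\mathcal D'(\R^n)$;
\item $f$ is essentially unbounded on every non-empty open subset of $Q$.
\end{enumerate}
\end{theorem}

Since $\Jac(f)[\varphi]=\int\varphi$, this Jacobian is positive whichever class of test functions one prefers.

In the positive direction we prove more than Theorem~\ref{th:main} asserts. No strict positivity is needed for continuity on the support of the Jacobian. Moreover, stable non-negativity restores the conclusion in the whole range $s>\frac{n-1}n$.

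\begin{theorem}\label{th:cont}
Let $s\in(\frac{n-1}n,1)$ and $f\in\B^s_{c_0,\loc}(\Omega,\R^n)$. Assume that
\begin{enumerate}
\item[(a)] $s\ge s_*$ and $\Jac(f)\ge0$, or
\item[(b)] $\Jac(f)$ is stably non-negative.
\end{enumerate}
Then every point $x$ of $S:=\supp\Jac(f)$ is a Lebesgue point of $f$, and the Lebesgue value $f^*(x)$ is a continuous function on $S$. If also $f\in\B^s_{q,\loc}$ with $q<\infty$, and $\zeta\in C_c^\infty(\Omega)$ equals $1$ near $\overline{B(x,2R)}$, then
\begin{equation}\label{eq:modulus}
|f^*(x)-f^*(x')|\le C(n,s)\,[\zeta f]_{s,q}\Big(\log\frac R{|x-x'|}\Big)^{-1/q}
\end{equation}
whenever $x,x'\in S$ and $0<|x-x'|<R$.
\end{theorem}

The theorem on curl-free maps in \cite{LS} improves accordingly.

\begin{corollary}\label{co:curl}
Let $n=2$ and $f\in\B^{2/3}_{c_0,\loc}(\Omega,\R^2)$. If $\Jac(f)\ge0$ and $\curl f=0$, then $f$ has a continuous representative.
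\end{corollary}

Two propositions, one on each side of $s_*$, account for the threshold.

\begin{proposition}\label{pr:stable}
If $f\in\B^{s_*}_{c_0,\loc}(\Omega,\R^n)$ and $\Jac(f)\ge0$, then $\Jac(f)$ is stably non-negative.
\end{proposition}

Cubes are closed and parallel to the axes, and $\ell(Q)$ is the side length of $Q$. For a Lipschitz map $\gamma:\partial Q\to\R^n$ let $V(\gamma):=\int_Q\det Dg$, where $g$ is a Lipschitz extension of $\gamma$. This signed volume does not depend on $g$. Below $s_*$ it is the only obstruction to prescribing the Jacobian.

\begin{proposition}\label{pr:dirichlet}
Let $Q$ be a cube, $\gamma:\partial Q\to\R^n$ Lipschitz, and $h\in L^\infty(Q)$ with $\int_Qh=V(\gamma)$. Then there is $f:Q\to\R^n$ with $f=\gamma$ on $\partial Q$, $\Jac(f)=h$ in the interior of $Q$, and
\begin{equation}\label{eq:holder}
[f]_{C^\beta(Q)}\le C(n,\beta)\,\ell(Q)^{1-\beta}\big(\Lip\gamma+\|h\|_\infty^{1/n}\big)\qquad\text{for all }\beta\in(0,s_*).
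\end{equation}
\end{proposition}

For example, on $[0,1]^n$ take $h=1$ and the boundary values of $((8x_2-3)x_1,x_2,\dots,x_n)$. We get a H\"older map with Jacobian $1$ whose Brouwer degree is $-1$ on an open set. So the sign of the Jacobian, which controls the sign of the degree for $s\ge s_*$ by \cite{LS}, no longer does so below $s_*$.

The closest earlier result to Proposition~\ref{pr:dirichlet} is due to Wenger and Young \cite{WY}, building on \cite{LWY}. They fill Lipschitz loops in the Heisenberg group with $\beta$-H\"older discs for each $\beta<\frac23$. After projection to the plane, this is essentially the case $n=2$, $h=0$. We take from them the idea of extending a map over a domain with many holes, with values in a lower-dimensional set, and repeating this in the holes. Our count of the holes is modelled on the cubic Dehn function of the Heisenberg group. What we add is a version for all dimensions and non-zero $h$, and its use at the critical Sobolev scaling. Correcting a Jacobian on finer and finer cubes goes back to Rivi\`ere and Ye \cite{RY}. For a different approach to H\"older maps into Heisenberg groups see \cite{Sch}.

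Proposition~\ref{pr:stable} rests on a commutator estimate in the style of \cite{CET,CDS}. For continuous $W^{s_*,n+1}$-maps it follows from the chain rule in \cite{GO}. The $c_0$-condition is borrowed from the work \cite{CCFS} on Onsager's conjecture. Stable non-negativity is a relative of the non-negative degree condition of De Philippis \cite{DP}, and deducing continuity from oscillation on spheres is classical, cf.\ \cite{Sv,LS}. We do not decide whether Proposition~\ref{pr:dirichlet} holds with $\beta=s_*$, nor whether the exponent $\frac23$ in Corollary~\ref{co:curl} is sharp.

Section~\ref{s:besov} collects estimates for mollifications. The two propositions are proved in Section~\ref{s:props}, and the theorems and the corollary in Section~\ref{s:thms}. Appendix~\ref{s:app} supplies two auxiliary constructions.

\section{Critical Besov spaces}\label{s:besov}

We use the following standard facts, see \cite{T}. For $0<s'\le s<1$ and $q\le q'$ there are continuous embeddings
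\begin{equation}\label{eq:emb}
\B^s_q\subset\B^{s'}_{q'},\qquad \B^s_{c_0}\subset\B^{s'}_{c_0},\qquad \B^s_1\subset C^0 .
\end{equation}
The second follows from the first, since $\B^s_{c_0}$ is the closure of $C_c^\infty$ in $\B^s_\infty$. If $s'<s$, $1\le p\le n/s$ and $B$ is a ball, then restriction is a compact map $\B^s_\infty\to W^{s',p}(B)$. Also $C^\beta(B)\subset W^{s',p}(B)$ for $\beta>s'$. In particular, by Lemma~\ref{la:BN}, $\Jac$ is defined and continuous on $\B^s_{\infty,\loc}$ and on $C^s$ if $s>\frac{n-1}n$. It is a local operator, and it equals $\det Df$ for Lipschitz $f$.

Fix a standard mollifier $\eta$ supported in $B(0,1)$. For $f\in\B^s_\infty$ write
\[
f_t:=t^{-n}\eta(\cdot/t)*f,\qquad p:=n/s,\qquad a(t):=a_s(f,t).
\]

\begin{lemma}\label{la:conv}
Let $s>\frac{n-1}n$, $f\in\B^s_\infty$, and let $F$ be smooth with $DF$ bounded. Then
\[
\Jac(F\circ f)[\varphi]=\lim_{t\to0}\int\varphi\,\det DF(f_t)\det Df_t\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
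\]
If $\Jac(F\circ f)$ is a Radon measure on an open set $U$, this also holds for Lipschitz $\varphi$ with compact support in $U$.
\end{lemma}

\begin{proof}
The maps $F\circ f_t-F(0)$ are bounded in $\B^s_\infty$ and converge in $L^p$. Hence $F\circ f_t\to F\circ f$ in $W^{\frac{n-1}n,n}(B)$ for every ball $B$. By Lemma~\ref{la:BN} the asserted convergence holds uniformly for $\varphi\in C_c^\infty(B)$ with $\|\nabla\varphi\|_\infty\le1$. The last claim follows by mollifying $\varphi$.
\end{proof}

Let $d_t(u):=t^{-n}\int_{|z|\le2t}|f(u+z)-f(u)|^p\,dz$. The triangle inequality gives $a(2t)\le2a(t)$, so $\int d_t\le Ct^na(t)^p$. The kernels of $\nabla_x f_t$ and $\partial_tf_t$ have mean zero. Hence, by Jensen's inequality,
\begin{equation}\label{eq:point}
\big(t|\nabla_{x,t}f_t(y)|\big)^p+t^{-n}\int_{B(y,t)}|f-f_t(y)|^p\le Ct^{-n}\int_{B(y,t)}d_t\le Ca(t)^p .
\end{equation}
Integrating the first inequality in $y$ gives
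\begin{equation}\label{eq:Lp}
\|\nabla_{x,t}f_t\|_{L^p}\le Ct^{s-1}a(t).
\end{equation}
Finally put
\[
b(r):=\int_0^r\Big(\frac tr\Big)^{1/p}a(t)\,\frac{dt}t .
\]
Since $a(r)\le2a(t)$ for $r/2\le t\le r$, we have $a\le Cb$. Minkowski's inequality gives $\|b\|_{L^q(dr/r)}\le p\,[f]_{s,q}$. If $f\in\B^s_{c_0}$, then $b(r)\to0$ as $r\to0$.

\begin{lemma}[Good spheres]\label{la:spheres}
There is $\Lambda=\Lambda(n,s)$ with the following property. For $f\in\B^s_\infty$, $x\in\R^n$ and $r>0$, the set $E$ of those $\rho\in(r,2r)$ for which
\[
|f_t(y)-f_r(x)|\le\Lambda b(r)\qquad\text{for all }y\in\partial B(x,\rho),\ 0<t\le r,
\]
has measure at least $r/2$.
\end{lemma}

\begin{proof}
Let $m(\rho,t):=\max_{\partial B(x,\rho)}t|\partial_tf_t|$. By \eqref{eq:point}, $m(\rho,t)^p$ is at most $Ct^{-n}$ times the integral of $d_t$ over $\{u:||u-x|-\rho|<t\}$. Fubini's theorem gives $\int_r^{2r}m(\rho,t)^p\,d\rho\le Ct\,a(t)^p$. By H\"older's inequality,
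\[
\frac1r\int_r^{2r}\int_0^rm(\rho,t)\,\frac{dt}t\,d\rho\le Cb(r).
\]
So the inner integral is at most $2Cb(r)$ on a set of radii of measure at least $r/2$. It bounds $|f_t-f_r|$ on $\partial B(x,\rho)$ for all $t\le r$. Also $|f_r(y)-f_r(x)|\le Ca(r)\le Cb(r)$ for $|y-x|\le2r$, by \eqref{eq:point}.
\end{proof}

\section{The two sides of the threshold: Proof of Propositions~\ref{pr:stable} and \ref{pr:dirichlet}}\label{s:props}

\subsection{Stability of the sign: Proof of Proposition~\ref{pr:stable}}

\begin{proof}
After multiplication by a cut-off function we may assume that $f\in\B^{s_*}_{c_0}$ and that $\Jac(f)\ge0$ in a given open set $U\Subset\Omega$. Now $p=n+1$. Let $A:=\sup_ta(t)$. By Piola's identity,
\[
\partial_t\det Df_t=\operatorname{div}\big((\operatorname{adj}Df_t)\,\partial_tf_t\big).
\]
Hence, by \eqref{eq:Lp}, every $\psi\in C_c^\infty(U)$ satisfies
\[
\Big|\int\psi\det Df_t-\Jac(f)[\psi]\Big|\le C\|\nabla\psi\|_{L^p}\int_0^t\|\nabla_{x,\tau}f_\tau\|_{L^p}^n\,d\tau\le CA^nt^{\frac1{n+1}}\|\nabla\psi\|_{L^p}.
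\]
Let $F$ be as in Definition~\ref{def:pos} and $0\le\varphi\in C_c^\infty(U)$. Take $\psi:=\varphi\det DF(f_t)\ge0$. By \eqref{eq:Lp}, $\|\nabla\psi\|_{L^p}\le C(\varphi,F)(1+t^{-\frac1{n+1}}a(t))$. Therefore
\[
\int\varphi\det DF(f_t)\det Df_t\ge-C(\varphi,F)A^n\big(t^{\frac1{n+1}}+a(t)\big).
\]
The right-hand side tends to $0$, and Lemma~\ref{la:conv} gives $\Jac(F\circ f)[\varphi]\ge0$.
\end{proof}

\subsection{One subdivision step}

Let $Q_0:=[0,1]^n$. Partitions are finite and consist of cubes with disjoint interiors. Lipschitz maps are always extended by Kirszbraun's theorem, which preserves the Lipschitz constant. We need two lemmas, both proved in Appendix~\ref{s:app}. The first moves volume between adjacent cubes.

\begin{lemma}\label{la:move}
Let $\cP$ be a partition of a set $D$ into cubes, each of which is a union of cubes of one grid of mesh $\tau$. Call two members of $\cP$ neighbours if they share an $(n-1)$-face of the grid. Let $g:D\to\R^n$ be Lipschitz.
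\begin{enumerate}
\item[(a)] Let $(P_e,P_e')$ be pairs of neighbours, distinct as unordered pairs, and let $m_e\in[-m,m]$. There is a Lipschitz map $\tilde g$ with $\tilde g=g$ on $\partial D$ such that, for all $P\in\cP$,
\begin{gather}
\Lip(\tilde g|_P)\le2\Lip(g|_P)+C(n)\,\tau^{-1}m^{1/n},\label{eq:move}\\
\int_P\det D\tilde g=\int_P\det Dg+\sum_{P_e'=P}m_e-\sum_{P_e=P}m_e .\notag
\end{gather}
\item[(b)] Suppose that the graph of neighbours is connected and $\int_D\det Dg=\int_Dh$. Then there is such a $\tilde g$ with $\int_P\det D\tilde g=\int_Ph$ for all $P\in\cP$, and \eqref{eq:move} holds with $m=\sum_P|\int_P(h-\det Dg)|$.
\end{enumerate}
\end{lemma}

The second lemma turns an identity in a homotopy group into an extension. We regard $\partial Q_0$ as an oriented sphere with base point $0$, and write $\pi_{n-1}$ multiplicatively for all $n$.

\begin{lemma}\label{la:holes}
Let $X\subset\R^d$ be a connected finite union of $(n-1)$-faces of a cubical grid, and let $u_0,\dots,u_N:\partial Q_0\to X$ be Lipschitz. Suppose that $\xi_1,\dots,\xi_N\in\pi_{n-1}(X,x_0)$, that $\xi_j$ is freely homotopic to $u_j$, and that $\xi_1\cdots\xi_N$ is freely homotopic to $u_0$. Let $Q_1,\dots,Q_N$ be disjoint cubes in the interior of $Q_0$, let $T_j:Q_j\to Q_0$ be the homotheties with positive ratio, and let $H:=Q_0\setminus\bigcup_{j\geq 1}\operatorname{int}Q_j$.

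Then there is a Lipschitz map $\Psi:H\to X$ with $\Psi=u_0$ on $\partial Q_0$ and $\Psi=u_j\circ T_j$ on $\partial Q_j$. For every Lipschitz $\Gamma:X\to\R^n$ we have $\det D(\Gamma\circ\Psi)=0$ a.e.\ in $H$, and
\begin{equation}\label{eq:add}
V(\Gamma\circ u_0)=\sum_{j=1}^NV(\Gamma\circ u_j).
\end{equation}
\end{lemma}

The next lemma is the core of the construction. We cut $Q_0$ into $M^n$ cells, and carry the signed volume of each cell to one corner in at most $nM$ steps. Each step costs one hole, whose boundary has an image of size about $1/M$. There is room for $M^{n+1}$ holes of side about $M^{-(n+1)/n}$, and this produces the exponent $s_*$.

\begin{lemma}\label{la:step}
For every $\alpha\in(0,s_*)$ there is $\delta=\delta(\alpha)\in(0,\frac12)$, depending also on $n$, with the following property. Suppose that $g:Q_0\to\R^n$ is $1$-Lipschitz, $\|h\|_{L^\infty(Q_0)}\le\delta$, and $\int_{Q_0}\det Dg=\int_{Q_0}h$. Then there are a partition $\cP$ of $Q_0$ and a Lipschitz map $\tilde g$ with $\tilde g=g$ on $\partial Q_0$ such that, for all $P\in\cP$,
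\[
\delta\le\ell(P)\le\tfrac12,\qquad\Lip(\tilde g|_P)\le\ell(P)^{\alpha-1},\qquad\int_P\det D\tilde g=\int_Ph .
\]
\end{lemma}

\begin{proof}
We shall choose an integer $M$, then a mesh $\tau$, and finally $\delta$, with $M^n\delta<\frac12$. The constants $C$ and $C_0$ depend only on $n$.

\emph{Step 1: rounding the volumes.} Divide $Q_0$ into cells $P_1,\dots,P_{M^n}$ of side $1/M$, numbered so that consecutive cells share a face. Put
\[
S_i:=M^n\sum_{j\le i}\int_{P_j}\det Dg,\qquad\nu_i:=\lfloor S_i+\tfrac12\rfloor,\qquad k_i:=\nu_i-\nu_{i-1},
\]
with $S_0=\nu_0=0$. Since $|\det Dg|\le1$, we have $k_i\in\{-1,0,1\}$. Since $|S_{M^n}|\le M^n\delta<\frac12$, we have $\sum_ik_i=0$. For $i<M^n$, move the amount $(S_i-\nu_i)M^{-n}$ from $P_i$ to $P_{i+1}$ by Lemma~\ref{la:move}(a). We obtain $g_1$ with $g_1=g$ on $\partial Q_0$, $\Lip g_1\le C$, and
\begin{equation}\label{eq:round}
\Big|\int_{P_i}\det Dg_1-k_iM^{-n}\Big|\le\delta\qquad\text{for all }i.
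\end{equation}
In fact the difference is $0$ for $i<M^n$, and it is $\int_{Q_0}h$ for the last cell.

\emph{Step 2: an $(n-1)$-dimensional complex.} Let $Y:=\bigcup_i\partial P_i$. Attach a small sphere to $Y$ at each vertex $v$ of the grid:
\[
X:=(Y\times\{0\})\cup\bigcup_v\big(\{v\}\times\partial[0,1/M]^n\big)\subset\R^n\times\R^n .
\]
We identify $Y$ with $Y\times\{0\}$. The map $\Gamma(y,z):=g_1(y)+z$ is $C$-Lipschitz on $X$. Write $P_i=v_i+M^{-1}Q_0$, and define maps $\partial Q_0\to X$ by
\[
c(x):=(x,0),\qquad c_i(x):=(v_i+x/M,0),\qquad\Sigma_v(x):=(v,x/M).
\]
They are based at $0$, $v_i$ and $v$ respectively, and we use the same letters for their homotopy classes. Note that $V(\Gamma\circ c_i)=\int_{P_i}\det Dg_1$ and $V(\Gamma\circ\Sigma_v)=M^{-n}$.

For a path $w$ from $v'$ to $v$, let $w_\#:\pi_{n-1}(X,v)\to\pi_{n-1}(X,v')$ be the change of base point. It preserves free homotopy classes. Consider the classes
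\begin{equation}\label{eq:rel}
c_i\cdot\Sigma_{v_i}^{-k_i},\qquad\text{and}\qquad(e_\#\Sigma_v)\cdot\Sigma_{v'}^{-1}\quad\text{for each grid edge $e$ from $v'$ to $v$}.
\end{equation}
Each is carried by a cell boundary with one sphere attached, or by an edge with two spheres attached. Up to translation and scaling by $1/M$, the number of such configurations is bounded in terms of $n$. So we can fix $(C/M)$-Lipschitz representatives $\partial Q_0\to X$ of the classes \eqref{eq:rel}. Let $\mathcal R$ consist of these maps, their compositions with a reflection of $Q_0$, and one constant map. A reflection changes the sign of $V$. By \eqref{eq:add} and \eqref{eq:round},
\begin{equation}\label{eq:small}
\Lip(\Gamma\circ u)\le C/M\quad\text{and}\quad|V(\Gamma\circ u)|\le\delta\qquad\text{for all }u\in\mathcal R.
\end{equation}

\emph{Step 3: counting.} Let $R\subset\pi_{n-1}(X,0)$ be the set of classes that are freely homotopic to a member of $\mathcal R$. Let $R^j$ be the set of products of $j$ elements of $R$. We have $1\in R=R^{-1}$, and $R$ is invariant under conjugation. Thus $\xi R^j=R^j\xi$ for all $\xi$. We claim that
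\begin{equation}\label{eq:count}
c\in R^N,\qquad N:=M^n(nM+1).
\end{equation}

Let $w_i$ be the edge path from $0$ to $v_i$ that runs first in direction $e_1$, then in direction $e_2$, and so on. It has at most $nM$ edges. For a suitable order of the factors,
\begin{equation}\label{eq:prod}
c=\prod_i(w_i)_\#c_i .
\end{equation}
For $n\ge3$ this follows from the corresponding identity in $H_{n-1}(Y)$ by the Hurewicz theorem, since $Y$ is $(n-2)$-connected. For $n=2$ write $\mathsf x$ and $\mathsf y$ for one step to the right and one step up. Then \eqref{eq:prod} is the telescoping identity
\[
\mathsf x^M\mathsf y^M\mathsf x^{-M}\mathsf y^{-M}=\prod_{k=M-1}^{0}\ \prod_{l=0}^{M-1}\mathsf x^k\mathsf y^l(\mathsf x\mathsf y\mathsf x^{-1}\mathsf y^{-1})\mathsf y^{-l}\mathsf x^{-k},
\]
in which $k$ decreases and $l$ increases from left to right.

If a path $w$ from $0$ to $v$ consists of a path $w'$ to $v'$ followed by an edge $e$, then
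\[
w_\#\Sigma_v=w'_\#\big((e_\#\Sigma_v)\cdot\Sigma_{v'}^{-1}\big)\cdot w'_\#\Sigma_{v'}\in R\cdot w'_\#\Sigma_{v'} .
\]
By induction $(w_i)_\#\Sigma_{v_i}\in R^{nM}\Sigma_0$. Since $|k_i|\le1$, it follows that
\[
(w_i)_\#c_i=(w_i)_\#\big(c_i\Sigma_{v_i}^{-k_i}\big)\cdot\big((w_i)_\#\Sigma_{v_i}\big)^{k_i}\in R^{nM+1}\Sigma_0^{k_i}.
\]
Insert this in \eqref{eq:prod} and move the powers of $\Sigma_0$ to the right. They cancel because $\sum_ik_i=0$. This proves \eqref{eq:count}.

\emph{Step 4: the extension.} Let $K:=\lceil N^{1/n}\rceil$ and $\rho:=\frac1{3K}$, so that
\begin{equation}\label{eq:rho}
C^{-1}M^{-\frac{n+1}n}\le\rho\le M^{-1}.
\end{equation}
Divide $Q_0$ into $K^n$ equal cubes. Let the holes $Q_1,\dots,Q_N$ be the concentric cubes of side $\rho$ in $N$ of them. By \eqref{eq:count}, Lemma~\ref{la:holes} applies with $u_0=c$ and suitable $u_1,\dots,u_N\in\mathcal R$, and yields $\Psi:H\to X$.

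The complex $X$ and the set $\mathcal R$ depend on $g$ only through the sequence $(k_i)$, for which there are at most $3^{M^n}$ possibilities. We fix one $\Psi$ for each of them. Then $g_2:=\Gamma\circ\Psi$ has Lipschitz constant at most some $L_M$ on $H$, where $L_M$ depends only on $n$ and $M$. Moreover $g_2=g$ on $\partial Q_0$, and $\det Dg_2=0$ a.e.\ in $H$. Extend $g_2$ from $\partial Q_j$ to $Q_j$ for each $j\geq 1$. By \eqref{eq:small},
\[
\Lip(g_2|_{Q_j})\le\frac C{M\rho},\qquad\Big|\int_{Q_j}\det Dg_2\Big|\le\delta .
\]

\emph{Step 5: the final correction.} Let $\tau>0$ be such that $\rho/\tau$ is an integer, and set $\delta:=\tau^n/(N+1)$. Then $\delta\le\tau$ and $M^n\delta<\frac12$. Let $\cP$ consist of the holes and of the cubes of the $\tau$-grid that lie in $H$. We have $\int_{Q_0}\det Dg_2=\int_{Q_0}h$ and
\[
\sum_{P\in\cP}\Big|\int_P(h-\det Dg_2)\Big|\le(N+1)\delta=\tau^n .
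\]
Lemma~\ref{la:move}(b) gives $\tilde g$ with the required boundary values and integrals. Since $M\rho\le1$, it satisfies
\[
\Lip(\tilde g|_{Q_j})\le\frac{C_0}{M\rho},\qquad\Lip(\tilde g|_P)\le2L_M+C_0\quad\text{for }P\subset H .
\]
By \eqref{eq:rho} and $\alpha<s_*$, we have $M\rho^\alpha\to\infty$ as $M\to\infty$. Fix $M$ with $M\rho^\alpha\ge C_0$, which means $C_0/(M\rho)\le\rho^{\alpha-1}$. Then fix $\tau$ so small that $2L_M+C_0\le\tau^{\alpha-1}$. These choices depend only on $n$ and $\alpha$.
\end{proof}

\subsection{Iteration: Proof of Proposition~\ref{pr:dirichlet}}

We shall later cut and paste solutions, so we record their structure.

\begin{definition}\label{def:cub}
Let $Q$ be a cube and $h\in L^\infty(Q)$. A map $f\in\bigcap_{\beta<s_*}C^\beta(Q,\R^n)$ is a \emph{cubical solution for $h$} if there are successively finer partitions $\cP_k$ of $Q$, with mesh tending to $0$, and constants $C_\beta$, such that
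\[
\Lip(f|_{\partial P})\le C_\beta\,\ell(P)^{\beta-1}\quad\text{and}\quad V(f|_{\partial P})=\int_Ph
\]
for all $P\in\bigcup_k\cP_k$ and all $\beta\in(0,s_*)$.
\end{definition}

The restriction of a cubical solution to a cube $P\in\cP_k$ is a cubical solution. Conversely, a continuous map on $Q$ is a cubical solution if it is one on each cube of some partition. We also use the following elementary fact. If $w$ vanishes on the boundaries of all cubes of a partition $\cP$ of $Q$, then
\begin{equation}\label{eq:glue}
[w]_{C^\beta(Q)}\le2\max_{P\in\cP}[w]_{C^\beta(P)} .
\end{equation}

\begin{lemma}\label{la:cub}
A cubical solution $f$ for $h$ satisfies $\Jac(f)=h$ in the interior of $Q$.
\end{lemma}

\begin{proof}
Define $g_k$ on each $P\in\cP_k$ as a Kirszbraun extension of $f|_{\partial P}$. Fix $\frac{n-1}n<\beta<\beta'<s_*$. Then $[g_k-f]_{C^\beta(P)}\le C\ell(P)^{\beta'-\beta}$. By \eqref{eq:glue}, $g_k\to f$ in $C^\beta$, and so $\det Dg_k\to\Jac(f)$ as distributions. On the other hand, $\det Dg_k-h$ has mean zero on each $P\in\cP_k$. Hence, for a test function $\varphi$,
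\[
\Big|\int\varphi\,(\det Dg_k-h)\Big|\le C\|\nabla\varphi\|_\infty\sum_{P\in\cP_k}|P|\,\ell(P)\big(\ell(P)^{n(\beta-1)}+\|h\|_\infty\big).
\]
This tends to $0$ because $1+n(\beta-1)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:dirichlet}]
We construct a cubical solution satisfying \eqref{eq:holder}. Fix a non-decreasing sequence $\alpha_k\to s_*$ in $(0,s_*)$ such that
\[
\delta(\alpha_k)\ge\frac{\delta_0}{k+1},\qquad\delta_0:=\delta(\alpha_0).
\]
Such a sequence arises from any increasing one by repeating each term often enough. By scaling domain and target, we may assume that $Q=Q_0$, $\Lip\gamma\le1$ and $\|h\|_\infty\le\delta_0/2$.

We construct partitions $\cP_k$, Lipschitz maps $g_k$ and numbers $L_P$ such that, for all $P\in\cP_k$,
\begin{equation}\label{eq:ind}
\ell(P)\le2^{-k},\qquad L_P\ge2^{\frac k{n+1}},\qquad\Lip(g_k|_P)\le L_P,\qquad\int_P\det Dg_k=\int_Ph .
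\end{equation}
Start with $\cP_0=\{Q_0\}$, $L_{Q_0}=1$ and a $1$-Lipschitz extension $g_0$ of $\gamma$. Given $P=x_P+\ell Q_0\in\cP_k$, apply Lemma~\ref{la:step} with $\alpha=\alpha_k$ to
\[
(\ell L_P)^{-1}g_k(x_P+\ell\,\cdot)\qquad\text{and}\qquad L_P^{-n}h(x_P+\ell\,\cdot).
\]
This is allowed, since $L_P^{-n}\|h\|_\infty\le2^{-1-2k/3}\delta_0\le\delta_0/(k+1)$. Scaling back defines $\cP_{k+1}$ and $g_{k+1}$ on $P$, with $g_{k+1}=g_k$ on $\partial P$. For each new cube $P'\subset P$ put
\[
L_{P'}:=\theta^{\alpha_k-1}L_P,\qquad\text{where }\theta:=\ell(P')/\ell(P)\in[\delta(\alpha_k),\tfrac12].
\]
Then \eqref{eq:ind} holds for $k+1$, and $L_{P'}\le(k+1)L_P/\delta_0$.

Let $\beta<\beta'<s_*$ and $P\in\cP_k$. Let $\theta_0,\dots,\theta_{k-1}$ be the ratios along the chain of ancestors of $P$. Then
\begin{equation}\label{eq:LP}
L_P\,\ell(P)^{1-\beta'}=\prod_{i<k}\theta_i^{\alpha_i-\beta'}\le\prod_{i:\,\alpha_i<\beta'}\delta(\alpha_i)^{-1}=:C_{\beta'}<\infty .
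\end{equation}
Consequently, by \eqref{eq:glue},
\[
[g_{k+1}-g_k]_{C^\beta(Q_0)}\le C(k+1)\max_{P\in\cP_k}L_P\,\ell(P)^{1-\beta}\le CC_{\beta'}(k+1)2^{-k(\beta'-\beta)} .
\]
This is summable, and all $g_k$ equal $\gamma$ on $\partial Q_0$. So $g_k$ converges in $C^\beta$, for every $\beta<s_*$, to a map $f$ with $[f]_{C^\beta}\le C(n,\beta)$. For $P\in\cP_k$ we have $f=g_k$ on $\partial P$. By \eqref{eq:ind} and \eqref{eq:LP}, $f$ is a cubical solution for $h$, and Lemma~\ref{la:cub} completes the proof.
\end{proof}

\section{Continuity and its failure: Proof of Theorems~\ref{th:main}, \ref{th:counter} and \ref{th:cont}}\label{s:thms}

\subsection{Continuity on the support of the Jacobian}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
By \eqref{eq:emb} and Proposition~\ref{pr:stable}, (a) implies (b). Assume (b). Let $U\Subset\Omega$ be open, and replace $f$ by $\zeta f\in\B^s_{c_0}$, where $\zeta\in C_c^\infty(\Omega)$ equals $1$ on $U$. Let $\mu$ be the measure $\Jac(f)$ on $U$. Call $(x,r)$ admissible if $\overline{B(x,2r)}\subset U$. We claim that admissible pairs $(x,r)$ and $(x',r')$ with $\mu(B(x,r)\cap B(x',r'))>0$ satisfy
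\begin{equation}\label{eq:compare}
|f_r(x)-f_{r'}(x')|\le\sqrt n\,\Lambda\big(b(r)+b(r')\big).
\end{equation}

We treat the first component $f^1$; the others are handled in the same way. For smooth $G:\R\to\R$ with $0\le G'\le1$ and $G''$ bounded, put
\[
\mu_G:=\Jac(G\circ f^1,f^2,\dots,f^n).
\]
By (b), $\mu_G$ and $\mu_{\id-G}$ are non-negative measures on $U$. By Lemma~\ref{la:conv} their sum is $\mu$. Let $I(x,r)$ be the closed interval with centre $f^1_r(x)$ and radius $\Lambda b(r)$. We show that
\begin{equation}\label{eq:null}
G'=0\text{ on }I(x,r)\quad\Longrightarrow\quad\mu_G(B(x,r))=0 .
\end{equation}
Let $E$ be the set from Lemma~\ref{la:spheres}. For $\rho\in E$ and $t\le r$, the function $G\circ f^1_t$ is constant on $\partial B(x,\rho)$. The integral of a Jacobian depends only on the boundary values, so
\[
\int_{B(x,\rho)}G'(f^1_t)\det Df_t=0 .
\]
Integrating over $\rho\in E$ gives $\int\varphi\,G'(f^1_t)\det Df_t=0$, where $\varphi(y):=|\{\rho\in E:\rho>|y-x|\}|$. This function is Lipschitz, non-negative, supported in $\overline{B(x,2r)}$, and at least $r/2$ on $B(x,r)$. Lemma~\ref{la:conv} gives $\int\varphi\,d\mu_G=0$, which proves \eqref{eq:null}.

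Suppose that $I(x,r)$ and $I(x',r')$ are disjoint. Choose $G$ with $G'=0$ on the first interval and $G'=1$ on the second. By \eqref{eq:null}, both $\mu_G$ and $\mu_{\id-G}$ vanish on $B(x,r)\cap B(x',r')$, and hence so does $\mu$. This proves \eqref{eq:compare}.

Now let $x\in S\cap U$. By \eqref{eq:compare} with $x'=x$, the limit $f^*(x):=\lim_{r\to0}f_r(x)$ exists. By \eqref{eq:point} and $a(r)\to0$, $x$ is a Lebesgue point with value $f^*(x)$. If $(x,r)$ is admissible and $x'\in S\cap B(x,r)$, we may let $r'\to0$ in \eqref{eq:compare}. This gives $|f^*(x')-f_r(x)|\le Cb(r)$, and therefore
\[
|f^*(x)-f^*(x')|\le Cb(r).
\]
Continuity on $S$ follows since $b(r)\to0$. To obtain \eqref{eq:modulus}, raise this inequality to the power $q$ and integrate over $|x-x'|<r<R$ with respect to $dr/r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:curl}]
Following \cite{LS}, put $g(x):=f(x)+(-x_2,x_1)$. Mollification shows that $\Jac(g)=\Jac(f)+\curl f+1\ge1$. By Theorem~\ref{th:cont}, $g$ has a continuous representative, and hence so does $f$.
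\end{proof}

\subsection{A nowhere bounded map with Jacobian one}

We first show that a solution can be made large somewhere at a small cost in norm.

\begin{lemma}\label{la:spike}
Let $f$ be a cubical solution for $h=1$ on $Q$, and let $U\subset\operatorname{int}Q$ be open and non-empty. Let $s\in(0,s_*)$, $q\in(1,\infty)$ and $T,\eps>0$. Then there is a cubical solution $\tilde f$ for $h=1$ on $Q$ such that $\tilde f-f$ has compact support in $U$,
\[
\sup_U|\tilde f|>T,\qquad\text{and}\qquad\|\tilde f-f\|_{\B^s_q}<\eps .
\]
\end{lemma}

\begin{proof}
Fix $\beta\in(s,s_*)$. Constants $C$ depend only on $n,s,q,\beta$. Let $N$ be a large integer and $\lambda:=(T+\|f\|_\infty+1)/N<1$. By Definition~\ref{def:cub}, one of the partitions contains a cube $P\subset U$ whose side $r$ is so small that
\[
r\le\lambda,\qquad r\Lip(f|_{\partial P})\le\lambda,\qquad r^\beta[f]_{C^\beta(Q)}\le\lambda .
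\]
Translate so that $P$ is centred at $0$. Put $P_i:=2^{-i}P$ and $r_i:=2^{-i}r$. Let $A_i:=P_i\setminus\operatorname{int}P_{i+1}$ for $0\le i<N$, and $A_N:=P_N$. Prescribe the boundary values
\[
\gamma_0:=f|_{\partial P},\qquad\gamma_i(x):=f(0)+i\lambda e_1+x\quad\text{on }\partial P_i,\quad1\le i\le N .
\]
Then $V(\gamma_i)=|P_i|$ for all $i$.

For $i<N$, the data $\gamma_i,\gamma_{i+1}$ form a $(C\lambda/r_i)$-Lipschitz map on $\partial A_i$. Extend it to $A_i$. The Jacobian of the extension has integral $V(\gamma_i)-V(\gamma_{i+1})=|A_i|$. The shell $A_i$ consists of $4^n-2^n$ cubes of side $r_i/4$, whose graph of neighbours is connected. By Lemma~\ref{la:move}(b), with $m\le C\lambda^n$, we can arrange that the Jacobian has mean $1$ on each of these cubes, while the Lipschitz constant on each remains at most $C\lambda/r_i$. On each of these cubes let $\tilde f$ be the cubical solution with the resulting boundary values, as constructed in the proof of Proposition~\ref{pr:dirichlet}. Set $\tilde f(x):=f(0)+N\lambda e_1+x$ on $P_N$, and $\tilde f:=f$ outside $P$. Then $\tilde f$ is a cubical solution for $h=1$ on $Q$, and $|\tilde f(0)|>T$.

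It remains to estimate $w:=\tilde f-f$, extended by zero. By \eqref{eq:holder} and the choice of $r$,
\begin{equation}\label{eq:shell}
[w]_{C^\beta(A_i)}\le C\lambda r_i^{-\beta},\qquad\sup_{A_i}|w-i\lambda e_1|\le C\lambda\qquad(0\le i\le N).
\end{equation}
For $0\le i<N$ let $\chi_i$ be a $(C/r_i)$-Lipschitz cut-off function which equals $1$ on $P_{i+1}$ and $0$ outside $P_i$. Put $v_i:=\chi_i\,(w-i\lambda e_1)$, and $v_{-1}:=w$, $v_N:=0$. Then
\[
w=\sum_{i=0}^Nw_i,\qquad w_i:=v_{i-1}-v_i .
\]
The function $w_i$ is continuous, vanishes outside $2P_i$, and for $i<N$ is constant on $P_{i+1}$. So \eqref{eq:shell} gives $|w_i|\le C\lambda$ and $[w_i]_{C^\beta(\R^n)}\le C\lambda r_i^{-\beta}$. Since $|2P_i|^{s/n}=Cr_i^s$, we obtain $\|w_i\|_{L^{n/s}}\le C\lambda r_i^s$ and
\[
a_s(w_i,t)\le C\lambda\min\big\{(t/r_i)^{\beta-s},(r_i/t)^s\big\}.
\]
The sum of the right-hand sides over $i$ is at most $C\lambda$ for every $t$, and its integral with respect to $dt/t$ is at most $C\lambda N$. Hence
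\[
\|w\|_{\B^s_q}\le C\lambda N^{1/q}=C(T+\|f\|_\infty+1)N^{\frac1q-1},
\]
which is less than $\eps$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Choose $s_j\uparrow s_*$ and $q_j\downarrow1$. Choose open balls $U_j\subset\operatorname{int}Q$, $j\geq 1$, such that every non-empty open subset of $Q$ contains infinitely many of them. We define cubical solutions $f^{(j)}$ for $h=1$, starting from $f^{(0)}:=\id$, and non-empty open sets $E_j\subset U_j$.

At stage $j$ pick a ball $U_j'\subset U_j$ with $|U_j'|\le2^{-j}|E_i|$ for all $1\le i<j$. Lemma~\ref{la:spike} gives $f^{(j)}$, equal to $f^{(j-1)}$ outside a compact subset of $U_j'$, such that
\[
\|f^{(j)}-f^{(j-1)}\|_{\B^{s_j}_{q_j}}\le2^{-j}\qquad\text{and}\qquad E_j:=\{x\in U_j:|f^{(j)}(x)|>j\}\ne\emptyset .
\]
Extend $f^{(j)}$ by the identity outside $Q$. It equals the identity near $\partial Q$, so $\Jac(f^{(j)})=1$ on $\R^n$ by Lemma~\ref{la:cub} and locality.

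Each $f^{(j)}-\id$ has compact support and lies in $C^\beta$ for all $\beta<s_*$. So it lies in $\B^s_q$ for all $s<s_*$ and all $q$. By \eqref{eq:emb}, $f^{(j)}-\id$ converges in $\B^s_q$ for all $s<s_*$ and $q>1$. Call the limit $f-\id$. Taking $s\in(\frac{n-1}n,s_*)$, the continuity of $\Jac$ gives $\Jac(f)=1$.

Finally, $f=f^{(j)}$ a.e.\ on $E_j\setminus\bigcup_{i>j}U_i'$, and this set has measure at least $|E_j|/2$. Hence $\operatorname{ess\,sup}_{U_j}|f|>j$ for every $j$, which proves (3).
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $q=1$, statement (1) follows from \eqref{eq:emb}. If $s\ge s_*$ and $q<\infty$, it follows from Theorem~\ref{th:cont} with $S=\Omega$. If $q=\infty$, it fails by a translate of Example~\ref{ex:easy}. If $s<s_*$ and $q>1$, it fails by Theorem~\ref{th:counter} with $Q\subset\Omega$.

For $W^{s,p}$, the case $sp>n$ is Morrey's embedding, and the case $sp=n$ is the above with $q=n/s$. If $sp<n$, choose $s'\in(s,n/p)$. Then $s'<1$ and $\B^{s'}_{\infty,\loc}\subset W^{s,p}_\loc$, so Example~\ref{ex:easy} applies again.
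\end{proof}

\appendix
\section{Two constructions}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{la:move}]
(a) Let $z_e$ be the centre of a grid face shared by $P_e$ and $P_e'$. The balls $B_e:=B(z_e,\tau/4)$ are disjoint and lie in the interior of $D$. Each has one half in $P_e$ and the other half in $P_e'$. Let $\Phi$ be the identity outside these balls, and
\[
\Phi(z_e+y):=z_e+\Big(2-\frac\tau{4|y|}\Big)^+y\qquad\text{for }|y|<\tau/4 .
\]
Then $\Phi$ is $2$-Lipschitz, maps each $P\in\cP$ to itself, and is constant on $B(z_e,\tau/8)$. It maps the rest of each half-ball diffeomorphically onto the punctured half-ball, preserving orientation. Hence $\int_P\det D(g\circ\Phi)=\int_P\det Dg$ for all $P$.

Fix $\psi,\chi\in C_c^\infty(B(0,1/8))$ with $\int_{\R^{n-1}}\psi(0,y')\,dy'=1$ and $\chi=1$ near $\supp\psi$. The map $\Theta(y):=(\psi,\chi y_2,\dots,\chi y_n)$ satisfies $\det D\Theta=\partial_1\psi$. The integral of this Jacobian is $1$ over $\{y_1<0\}$ and $-1$ over $\{y_1>0\}$. Choose $O_e\in SO(n)$ so that the half of $B_e$ in $P_e'$ corresponds, under $x\mapsto O_e(x-z_e)$, to $\{y_1\le0\}$ if $m_e\ge0$, and to $\{y_1\ge0\}$ otherwise. Put
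\[
\tilde g(x):=g(\Phi(x))+\sum_e|m_e|^{1/n}\,\Theta\big(O_e(x-z_e)/\tau\big).
\]
The terms of the sum have disjoint supports, and $g\circ\Phi$ is constant on each of these supports. So the Jacobians add, and both assertions follow.

(b) Let $m_P:=\int_P(h-\det Dg)$, so that $\sum_Pm_P=0$. Choose a rooted spanning tree of the graph of neighbours. For each edge $e$ of the tree, let $P_e$ be the parent and $P_e'$ the child. Let $m_e$ be the sum of $m_P$ over $P_e'$ and its descendants, and apply (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{la:holes}]
The space $H$ is homotopy equivalent to a wedge of $N$ spheres of dimension $n-1$. The equivalence can be chosen so that $\partial Q_j$ is freely homotopic to the $j$-th sphere, and $\partial Q_0$ to the product of the spheres in the order $1,\dots,N$. For $n=2$ this is the usual presentation of the fundamental group of a disc with holes. For $n\ge3$ it follows from the Hurewicz theorem and the relation $[\partial Q_0]=\sum_{j\ge1}[\partial Q_j]$ in $H_{n-1}(H)$.

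Mapping the $j$-th sphere by a representative of $\xi_j$ gives a continuous map $H\to X$. Its restriction to each component of $\partial H$ is homotopic to the prescribed map. By the homotopy extension property there is a continuous $\Psi_0:H\to X$ with exactly the prescribed boundary values.

Let $\Psi_1:H\to\R^d$ be a Lipschitz extension of these boundary values. Then $\Psi_0-\Psi_1$ vanishes on $\partial H$, so it is a uniform limit of Lipschitz maps vanishing on $\partial H$. Thus $\Psi_0$ is a uniform limit of Lipschitz maps into $\R^d$ with the prescribed boundary values. The finite polyhedron $X$ is a Lipschitz retract of a neighbourhood. Composing a sufficiently close approximation with the retraction gives $\Psi$.

Since $X$ is $(n-1)$-dimensional, $\Gamma(X)$ is a null set in $\R^n$. By the area formula, $\det D(\Gamma\circ\Psi)=0$ a.e. Extending $\Gamma\circ\Psi$ into the holes and integrating its Jacobian over $Q_0$ gives \eqref{eq:add}.
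\end{proof}

\end{document}
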